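# A short proof of the Henniart–Sécherre duality theorem for simple types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(K,W)$ be a simple type of $\mathrm{GL}_m(D)$ in characteristic $\ell\ne p$. Henniart and Sécherre proved that $\operatorname{Hom}_K(V,W)$ is the dual of the Hecke module $\operatorname{Hom}_K(W,V)$ whenever $V$ is a subquotient of a representation generated by its $W$-isotypic part. Their proof depends on the structure theory of the Hecke algebra. We replace that theory by one trace computation on the $\beta$-extension, whose dimension is a power of $p$. Separately, we show that the two Hecke algebra hypotheses in their abstract theorem are unnecessary for unimodular groups.

## 1. Statements

Let $G$ be a locally profinite group, $K$ a compact open subgroup, and $(\varrho,W)$ an absolutely irreducible representation of $K$ over a field $R$ of characteristic $\ell\ge0$. All representations are smooth.

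The Hecke algebra $\mathcal H$ consists of the compactly supported functions $T:G\to\operatorname{End}_R(W)$ with $T(hgk)=\varrho(h)T(g)\varrho(k)$ for $h,k\in K$. Its product is $(S*T)(g)=\sum_{x\in K\backslash G}S(gx^{-1})T(x)$. For a representation $(\pi,V)$ of $G$, it acts on $\phi\in\operatorname{Hom}_K(W,V)$ and $\psi\in\operatorname{Hom}_K(V,W)$ by
$$
\phi T=\sum_{x\in K\backslash G}\pi(x^{-1})\,\phi\,T(x),\qquad
T\psi=\sum_{x\in K\backslash G}T(x^{-1})\,\psi\,\pi(x).
$$
(Transposition identifies $\operatorname{Hom}_K(V,W)$ with $\operatorname{Hom}_K(W^\vee,V^\vee)$, which is the link with contragredients.)

The composite $\psi\phi$ is a scalar $\langle\phi,\psi\rangle$. This pairing defines a map
$$
\Theta_V:\operatorname{Hom}_K(V,W)\longrightarrow\operatorname{Hom}_K(W,V)^*.
$$
The pairing is *hermitian* if $\langle\phi T,\psi\rangle=\langle\phi,T\psi\rangle$ for all $\phi,\psi,T$, that is, if $\Theta_V$ is $\mathcal H$-linear.

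Put $Q=\operatorname{ind}_K^GW$. Let $\mathcal C$ be the class of subquotients of representations of $G$ generated by their $W$-isotypic part. By Frobenius reciprocity, these are the subquotients of direct sums of copies of $Q$.

The main theorem of [HS] is the following (§1.5 and Théorème 4.1 there).

**Theorem A.** *Let $G=\mathrm{GL}_m(D)$, where $D$ is a finite-dimensional central division algebra over a non-archimedean local field $F$ of residue characteristic $p$. Let $R$ be algebraically closed with $\ell\ne p$, and let $(K,W)$ be a simple type.*

1. *The pairing is hermitian for every $V$.*
2. *For $V\in\mathcal C$, the map $\Theta_V$ is bijective, hence an isomorphism of left $\mathcal H$-modules.*

### What was known

If $G$ is unimodular and $\dim W$ is invertible in $R$, taking traces shows that the pairing is hermitian [HS, §3.2]. This does not prove Theorem A, because $\ell$ can divide the dimension of a simple type.

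Henniart and Sécherre therefore prove an abstract theorem [HS, §3.4]. For arbitrary $G$ and $R$, conclusions 1 and 2 hold under three hypotheses:

- **(H1)** Each double coset supports a subspace of $\mathcal H$ of dimension at most one.
- **(H2)** Every nonzero element of $\mathcal H$ supported on one double coset is invertible.
- **(S)** $Q|_K=X\oplus Y$, where $X$ is a direct sum of copies of $W$ and $Y$ has no subquotient isomorphic to $W$.

For simple types they quote all three from Mínguez–Sécherre [MS]. There, (H1) and (H2) come out of the identification of $\mathcal H$ with an affine Hecke algebra, which adapts [BK, Chapter 5] and [Sé]. Property (S) comes from the proof that $Q$ is quasi-projective. I know of no other proof of Theorem A.

### What is new

Sections 2 and 3 prove Theorem A from the facts needed to define a simple type. We do not determine the support of $\mathcal H$, find generators or relations, or multiply or invert any element of $\mathcal H$. No result of [HS] is used.

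The new point is that the trace argument does work if the trace is taken on the right space. A simple type is a tensor product $\kappa\otimes\sigma$ with $\dim\kappa$ a power of $p$. Cuspidality makes the relevant operators scalar on $\sigma$, so we only have to divide by $\dim\kappa$. The same cuspidality lemma gives bijectivity. That half follows the known approach to quasi-projectivity [V, MS], and is proved here in full.

Section 4 is not needed for Theorem A. It recovers the abstract theorem and strengthens it.

**Theorem B.** *Let $G$, $R$ and $(K,W)$ be as at the start of this section. Suppose that $G$ is unimodular, or that* (H2) *holds. Then the pairing is hermitian for every $V$. If* (S) *also holds, then $\Theta_V$ is an isomorphism for every $V\in\mathcal C$.*

Henniart and Sécherre leave open whether the pairing can fail to be hermitian [HS, §3.3]. Theorem B shows that for unimodular groups it cannot.

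## 2. The identity to be proved

For a finite-index subgroup $C$ of a group $E$, and a $C$-endomorphism $f$ of a representation of $E$, put
$$
\operatorname{Tr}_C^E(f)=\sum_{x\in E/C}xfx^{-1}.
$$
On an absolutely irreducible representation this is a scalar. If the dimension $d$ of that representation is invertible in $R$, taking ordinary traces gives
$$
\operatorname{Tr}_C^E(f)=[E:C]\operatorname{tr}(f)/d. \tag{1}
$$

Given $g\in G$, a prime denotes conjugation by $g$. Thus $K'=g^{-1}Kg$, and $W'$ is the space $W$ with $x\in K'$ acting by $\varrho(gxg^{-1})$. Put $L=K\cap K'$. If $G$ is unimodular, then $[K:L]=[K':L]$.

By linearity, it suffices to check the hermitian property for a nonzero $T$ supported on one double coset $KgK$. We are free to choose the representative $g$. The maps
$$
a=T(g):W\to W',\qquad b=\psi\,\pi(g^{-1})\,\phi:W'\to W
$$
are $L$-equivariant, and $a\ne0$. Substitute $x=gk$ in the sum defining $\phi T$, and $x=g^{-1}k$ in the sum defining $T\psi$, with $k\in K$. As in [HS, §3.2], this gives
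$$
\langle\phi T,\psi\rangle=\operatorname{Tr}_L^K(ba),\qquad
\langle\phi,T\psi\rangle=\operatorname{Tr}_L^{K'}(ab).
$$
So we must prove the equality of scalars
$$
\operatorname{Tr}_L^K(ba)=\operatorname{Tr}_L^{K'}(ab). \tag{2}
$$

## 3. Proof of Theorem A

### 3.1. Simple types

We use the following facts from the construction of simple types [MS, §§2.1–2.5], also summarized in [Ch, §2]. In the usual notation, $K=J$ and $N=J^1$.

- **(T1)** There are a subgroup $B^\times\cong\mathrm{GL}_n(D_0)$ of $G$, with $D_0$ a division algebra over a finite extension of $F$, a parahoric subgroup $U$ of $B^\times$, and an open normal pro-$p$ subgroup $N$ of $K$. We have $K=UN$, and $U_1=U\cap N$ is the pro-$p$ radical of $U$.
- **(T2)** $W=\kappa\otimes\sigma$. Here $\eta=\kappa|_N$ is irreducible, and $\sigma$ is inflated from an irreducible cuspidal representation of the finite reductive group $K/N=U/U_1$.
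- **(T3)** The space $\operatorname{Hom}_{N\cap N'}(\eta,\eta')$ is zero unless $g\in KB^\times K$. For $g\in B^\times$ it has dimension one and equals $\operatorname{Hom}_L(\kappa,\kappa')$.

The statements about $\eta$ in (T3) are [MS, Proposition 2.1]. The last equality follows from the definition of the $\beta$-extension $\kappa$, which requires $\operatorname{Hom}_L(\kappa,\kappa')\neq0$ for $g\in B^\times$. In level zero, $B^\times=G$ and $\kappa$ is trivial, so (T3) is immediate.

Since $\eta$ is an irreducible representation of a pro-$p$ group, $\dim\kappa$ is a power of $p$. It is therefore invertible in $R$.

### 3.2. Cuspidality

**Lemma.** *Let $g\in B^\times$, and suppose that $N\cap L$ fixes a nonzero vector of $\sigma'$. Then $K=NL$ and $K'=N'L$. In particular, $\sigma$ and $\sigma'$ are irreducible on $L$.*

*Proof.* We use a standard fact about two parahoric subgroups: in $U'/U_1'$, the image of $U\cap U'$ is a parabolic subgroup whose unipotent radical is the image of $U_1\cap U'$.

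This radical fixes a nonzero vector of the cuspidal representation $\sigma'$, so it is trivial. Hence $U\cap U'\to U'/U_1'$ is onto and factors through the subgroup $(U\cap U')/(U_1\cap U')$ of $U/U_1$. Since $U/U_1$ and $U'/U_1'$ have the same order, that subgroup is all of $U/U_1$. Thus $U\cap U'\subset L$ maps onto both $K/N$ and $K'/N'$. ∎

For completeness, here is the standard fact in coordinates. By the Iwahori–Bruhat decomposition, in a suitable basis $U$ and $U'$ are the unit groups of orders $\mathfrak b_x$ and $\mathfrak b_y$, where $x,y\in\mathbb R^n$ and
$$
\mathfrak b_x=\{(c_{ij}):\operatorname{val}(c_{ij})\ge x_j-x_i\}.
$$
The radical $\mathfrak p_x$ is given by strict inequalities. Put $z=y-x$. In the product of matrix algebras $\mathfrak b_y/\mathfrak p_y$, the image of $\mathfrak b_x\cap\mathfrak b_y$ is the block triangular algebra supported on the entries with $z_j\ge z_i$. The image of $\mathfrak p_x\cap\mathfrak b_y$ is its radical, supported on $z_j>z_i$. Units lift because $\mathfrak b_x\cap\mathfrak b_y$ is semilocal.

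### 3.3. The pairing is hermitian

Take $a\ne0$ and $b$ as in §2. On $N\cap N'$, the representations $W$ and $W'$ are multiples of $\eta$ and $\eta'$. By (T3) we may therefore choose $g\in B^\times$. Applying (T3) to $g$ and $g^{-1}$, we can write
$$
a=\Phi\otimes u,\qquad b=\Psi\otimes v,
$$
where $\Phi:\kappa\to\kappa'$ and $\Psi:\kappa'\to\kappa$ are nonzero $L$-maps. It follows that $u:\sigma\to\sigma'$ and $v:\sigma'\to\sigma$ are $L$-maps too. (This factorization goes back to [BK, (5.3.2)].)

The image of $u$ is nonzero and fixed by $N\cap L$. By the Lemma and Schur's lemma, $u$ is an isomorphism, and $vu$ and $uv$ are the same scalar $c$. Thus
$$
ba=c\,\Psi\Phi\otimes1,\qquad ab=c\,\Phi\Psi\otimes1.
$$
Applying (1) to $\kappa$ and $\kappa'$ gives
$$
\operatorname{Tr}_L^K(ba)
=c\,\frac{[K:L]\operatorname{tr}(\Psi\Phi)}{\dim\kappa}
=c\,\frac{[K':L]\operatorname{tr}(\Phi\Psi)}{\dim\kappa}
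=\operatorname{Tr}_L^{K'}(ab).
$$
This is (2), and proves part 1.

### 3.4. The map $\Theta_V$ is bijective

For a representation $X$ of $K$, put $X_\kappa=\operatorname{Hom}_N(\kappa,X)$. This is a representation of $K/N$ under conjugation. Representations of $N$ are semisimple, so the functor $X\mapsto X_\kappa$ is exact. It also commutes with direct sums.

*We claim that $Q_\kappa$ is semisimple.* The restriction $Q|_K$ is the direct sum, over the double cosets $KgK$, of the representations $I=\operatorname{Ind}_L^KW'$. We show that $I_\kappa$ is irreducible if it is nonzero.

Evaluating functions at $1$ gives an $L$-map
$$
e:I_\kappa\longrightarrow\operatorname{Hom}_{N\cap N'}(\kappa,W')
=\operatorname{Hom}_{N\cap N'}(\kappa,\kappa')\otimes\sigma'.
$$
Its kernel contains no nonzero $K$-stable subspace, because a function whose translates all vanish at $1$ is zero. So if $I_\kappa\ne0$, then $e\ne0$ for every choice of representative $g$. By (T3) we may choose $g\in B^\times$, and the target of $e$ is then isomorphic to $\sigma'|_L$.

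The image of $e$ is fixed by $N\cap L$, so the Lemma applies. As $K=NL$ and $N$ acts trivially on $I_\kappa$, the kernel of $e$ is $K$-stable, hence zero. Thus $I_\kappa$ embeds in the irreducible representation $\sigma'|_L$, and is irreducible. This proves the claim.

Now let $V\in\mathcal C$. By exactness, $V_\kappa$ is semisimple. As a representation of $K$, the space $V$ is the direct sum of its $\eta$-isotypic part $\kappa\otimes V_\kappa$ and a complement not containing $\eta$. Schur's lemma for $\eta$ gives identifications, compatible with composition,
$$
\operatorname{Hom}_K(W,V)=\operatorname{Hom}_{K/N}(\sigma,V_\kappa),\qquad
\operatorname{Hom}_K(V,W)=\operatorname{Hom}_{K/N}(V_\kappa,\sigma).
$$
Write the $\sigma$-isotypic part of $V_\kappa$ as $\bigoplus_{j\in\Lambda}\sigma$. The two spaces are then $\bigoplus_\Lambda R$ and $\prod_\Lambda R$, with their standard pairing. Hence $\Theta_V$ is bijective. This completes the proof of Theorem A. ∎

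## 4. Complement: the abstract theorem

We return to arbitrary $G$ and $R$.

### 4.1. The original statement

With (2) in hand, the argument of [HS] for their abstract theorem can be given in two paragraphs.

Assume (S). The existence of such a decomposition $X\oplus Y$ passes to direct sums. It also passes to subquotients: for a subrepresentation $Z\subset X\oplus Y$, the quotient $Z/((Z\cap X)\oplus(Z\cap Y))$ is a subquotient of both $X$ and $Y$, hence zero. So every $V\in\mathcal C$ has such a decomposition. The pairing is again the standard one between $\bigoplus_\Lambda R$ and $\prod_\Lambda R$, and $\Theta_V$ is bijective.

Assume (H2), and take $T$ and $a$ as in §2. Then $b_0=T^{-1}(g^{-1})$ is an $L$-map $W'\to W$, and the substitutions of §2 give
$$
\operatorname{Tr}_L^K(b_0a)=(T^{-1}*T)(1)=1=(T*T^{-1})(1)=\operatorname{Tr}_L^{K'}(ab_0). \tag{3}
$$
Under (H1), every $b$ is a multiple of $b_0$, and (2) follows.

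### 4.2. Removing the hypotheses

**Proposition.** *Write $[K':L]/[K:L]=r/s$ in lowest terms. For every open subgroup $E\subset L$ and all $E$-maps $a:W\to W'$ and $b:W'\to W$,*
$$
r\operatorname{Tr}_E^K(ba)=s\operatorname{Tr}_E^{K'}(ab). \tag{4}
$$

This implies Theorem B. If $G$ is unimodular, then $r=s=1$. Under (H2), equations (3) and (4) show that $r=s$ in $R$, and this element is nonzero because $r$ and $s$ are coprime. In both cases (4) gives (2). Bijectivity under (S) was proved in §4.1.

*Proof.* Extend scalars so that $R$ is algebraically closed. If $\ell=0$, use (1). For $\ell>0$ we construct a substitute for the ordinary trace. The construction is suggested by the vertex theory of Green [Gr] and Knörr [Kn], but uses none of their results.

**Step 1: a modified trace.** Consider a profinite group $E$ acting on finite-dimensional spaces through finite $\ell$-groups. If $S$ is indecomposable, then $\operatorname{End}_E(S)$ is local. So each of its elements $f$ has a single eigenvalue $\varepsilon(f)$, and $\varepsilon$ is linear.

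Call $S$ *primitive* if $\varepsilon\circ\operatorname{Tr}_C^E=0$ for every open subgroup $C$ whose image in $\mathrm{GL}(S)$ is smaller than that of $E$. This condition depends only on the image of $E$, since $\operatorname{Tr}_C^E=[CE_0:C]\operatorname{Tr}_{CE_0}^E$, where $E_0$ is the kernel of the action.

For a decomposition $X=\bigoplus S_j$ into indecomposables and $f\in\operatorname{End}_E(X)$, put
$$
\chi_E(f)=\sum_{S_j\text{ primitive}}\varepsilon(f_{jj}).
$$
We claim that, for $E$-maps $u:X\to Y$ and $v:Y\to X$, an open subgroup $C\subset E$, and $h\in\operatorname{End}_C(X)$,
$$
\chi_E(vu)=\chi_E(uv),\qquad
\chi_E(\operatorname{Tr}_C^Eh)=[E:C]\,\chi_C(h). \tag{5}
$$

For the first identity, expand in blocks to reduce to indecomposable $X$ and $Y$. The maps $vu$ and $uv$ have the same nonzero eigenvalues, so $\varepsilon(vu)=\varepsilon(uv)$. If this value is nonzero, then $X\cong Y$, so both are primitive or neither is. The identity follows. It also shows that $\chi_E$ is independent of the decomposition, and hence invariant under isomorphisms of pairs $(E,X)$.

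For the second identity, both sides are sums over diagonal blocks, so we may take $X$ indecomposable. If $C$ and $E$ have the same image, then $\operatorname{Tr}_C^Eh=[E:C]h$ and $\chi_C=\chi_E$. Otherwise $\ell$ divides $[E:C]$, and the left side vanishes by definition.

**Step 2: Schur orthogonality.** Let $E,M\subset K$ be open subgroups acting on $W$ through $\ell$-groups. Let $f\in\operatorname{End}_E(W)$ and $h\in\operatorname{End}_M(W)$, and put $C_k=E\cap kMk^{-1}$. Split the sum $f\operatorname{Tr}_M^K(h)$ according to the $E$-orbits on $K/M$ and apply (5):
$$
\chi_E(f)\operatorname{Tr}_M^K(h)
=\sum_{k\in E\backslash K/M}[E:C_k]\;\chi_{C_k}(f\,khk^{-1}).
$$
Exchange $(E,f)$ with $(M,h)$, and replace $k$ by $k^{-1}$. By (5) and conjugation invariance, $\chi_M(h)\operatorname{Tr}_E^K(f)$ is the same sum with coefficients $[kMk^{-1}:C_k]$. Therefore, if $[K:M]/[K:E]=i/j$ with $i,j$ positive integers,
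$$
j\,\chi_E(f)\operatorname{Tr}_M^K(h)=i\,\chi_M(h)\operatorname{Tr}_E^K(f). \tag{6}
$$

**Step 3: induction.** Replacing $E$ by an open subgroup of index prime to $\ell$ multiplies both sides of (4) by that index. By Sylow's theorem, we may thus assume that $E$ acts on $W\oplus W'$ through an $\ell$-group. For such $E$ we induct on the order of its image in $\mathrm{GL}(W)$.

Suppose that $W|_E$ has a primitive summand, as it does when the image is trivial. A projector $f$ onto that summand has $\chi_E(f)=1$. Put $M=gEg^{-1}$. The pair $(M,W)$ is isomorphic to $(E,W')$, so $\chi_M(ab)=\chi_E(ba)$ by (5). Apply (6) first to $(M,ab)$ and then with $(E,ba)$ in place of $(M,h)$:
$$
s\operatorname{Tr}_E^{K'}(ab)=s\operatorname{Tr}_M^K(ab)
=r\,\chi_E(ba)\operatorname{Tr}_E^K(f)=r\operatorname{Tr}_E^K(ba).
$$

Suppose instead that no summand is primitive. On each indecomposable summand, some relative trace from a subgroup with smaller image is invertible. Multiplying by the inverses and adding gives
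$$
\operatorname{id}_W=\sum_j\operatorname{Tr}_{E_j}^E(h_j),
$$
where each $E_j$ has smaller image in $\mathrm{GL}(W)$ than $E$. Then
$$
ba=\sum_j\operatorname{Tr}_{E_j}^E(bah_j),\qquad
ab=\sum_j\operatorname{Tr}_{E_j}^E(ah_jb).
$$
By transitivity of relative traces, (4) follows from the induction hypothesis applied to the $E_j$-maps $ah_j$ and $b$. ∎
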